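# Goodness-of-Fit Testing for Log-Linear Models: Beyond Conditional Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many observations are needed to test the fit of a log-linear model to a large sparse contingency table. We prove that every log-linear model with $D$ parameters on $N$ cells, and every subset of such a model, can be tested against all distributions at $L_1$ or Hellinger distance $\varepsilon$ with $O(\{\sqrt N+D\log(N/\varepsilon)\}/\varepsilon^2)$ observations. No condition is placed on the parameters or on the cell probabilities. The first term is necessary for every model with $D\le N/1000$. The second is necessary in the worst case, up to logarithmic factors. For the model of all $r$-way interactions among $m$ variables with $k$ levels, we show that the sample complexity is $k^{\max(r,m/2)+o(1)}/\varepsilon^2$. In particular, the classical hypothesis of no three-way interaction is polynomially harder to test than conditional independence. The test rests on an extension of Laplace's add-one estimator which gives an upper confidence bound for each cell probability.

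## 1 Introduction

Log-linear models are the standard language for dependence among categorical variables. Conditional independence (CI) is among the simplest of them. Graphical models impose many CI statements at once, and other models, such as Bartlett's (1935) hypothesis of no three-way interaction, have no description in terms of CI. Their fit is usually judged by the $\chi^2$- or $G$-test. The classical calibration of these tests presumes large cell counts, whereas a table with several variables is typically almost empty.

For a single CI statement, there is a finite-sample theory. Canonne et al. (2018) gave tests that need far fewer observations than there are cells. Kim et al. (2023) showed that these tests work with a fixed sample size and with permutation calibration. Both papers exploit the product form of the null. This form is lost for the graphical model of a four-cycle and for Bartlett's model, whose fitted values have no closed expression. We are not aware of a known minimax rate for either model.

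This paper treats all log-linear models. Our contributions are as follows. (i) Proposition 1 extends the add-one estimator to every model with an integer-valued sufficient statistic. The extension bounds each cell probability from above, and it is accurate on most of the probability mass. (ii) Theorem 1 shows that every model with $D$ parameters on $N$ cells can be tested with
$$O\!\left(\frac{\sqrt N+D\log(N/\varepsilon)}{\varepsilon^2}\right)\tag{1}$$
observations. Up to the logarithm, this is the cost of testing one known distribution plus the cost of fitting the model. (iii) Theorem 2 shows that (1) is optimal up to logarithmic factors for all $N$, $D$ and small $\varepsilon$. When the first term dominates and $N$ is large, (1) is optimal up to a constant for each individual model. (iv) Theorem 3 finds the exponent of the sample complexity for the model of all $r$-way interactions, for every order $r$ and every number of variables.

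Our test follows the testing-by-learning scheme of Acharya et al. (2015), in the Hellinger form of Daskalakis et al. (2018). That scheme needs an estimator that is accurate in $\chi^2$ divergence on a known set of cells. Acharya et al. obtained one for product distributions and for several shape constraints. Arora et al. (2023), the closest work to ours, obtained one for Bayesian networks by estimating each conditional probability table. A count of parameters cannot supply such an estimator: for histograms with $D$ pieces, the sample complexity contains a term $\sqrt{ND}/\varepsilon$, up to logarithms (Canonne et al., 2022). We use sufficiency instead. Our estimator is the conditional predictive likelihood of Lauritzen (1974) and Hinkley (1979), left unnormalized. The lower bounds use the perturbation of Paninski (2008), moment matching as in Juditsky and Nemirovski (2002) and Wu and Yang (2019), and packings of the kind introduced by Behrend (1946) and Ruzsa and Szemerédi (1978). Fei (2026) uses such packings for a different distribution testing problem.

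**Organization.** Section 2 sets up the problem and Section 3 constructs the test. Section 4 states the main results, and Section 5 discusses their limits. Appendix A collects the lemmas and Appendix B contains all proofs.

**Notation.** We write $[k]=\{1,\dots,k\}$ and $H^2(p,q)=\sum_x(\sqrt{p(x)}-\sqrt{q(x)})^2$, so that $\|p-q\|_1\le2H(p,q)$. Total variation distance is denoted by $\mathrm{TV}$. The target errors $\alpha,\beta\in(0,1/10]$ are fixed. Unless stated otherwise, the positive constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $\alpha$ and $\beta$.

## 2 Background

### 2.1 Setting the stage

Let $\mathcal X$ be a set of $N\ge2$ cells. Let $V\subseteq\mathbb R^{\mathcal X}$ be a linear space of dimension $D$ that contains the constants. We write $\mathcal C_V$ for the closure of the cone $\{e^f:f\in V\}$. The *log-linear model* $\mathcal M_V$ is the set of probability vectors in $\mathcal C_V$. It includes distributions with zero cells.

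Fix a nonempty set $\mathcal P_0\subseteq\mathcal M_V$. Given i.i.d. observations from an arbitrary distribution $p$ on $\mathcal X$, we test
$$H_0:p\in\mathcal P_0\qquad\text{versus}\qquad H_1:\inf_{q\in\mathcal P_0}\|p-q\|_1\ge\varepsilon .$$
We may assume that $\mathcal P_0$ is closed, since taking the closure changes neither $H_1$ nor the level of any test.

**Optimal sample complexity.** Let $n^\star(\mathcal P_0,\varepsilon)$ be the smallest sample size at which some test has type I error at most $\alpha$ throughout $H_0$ and type II error at most $\beta$ throughout $H_1$. Define $n^\star_H(\mathcal P_0,\varepsilon)$ in the same way with $H(p,q)$ in place of $\|p-q\|_1$. Then $n^\star(\mathcal P_0,\varepsilon)\le n_H^\star(\mathcal P_0,\varepsilon/2)$. We therefore prove upper bounds for $n^\star_H$ and lower bounds for $n^\star$.

### 2.2 Hierarchical models

Suppose that $\mathcal X$ is a product of $m$ finite sets. A *hierarchical model* with generators $F_1,\dots,F_J\subseteq[m]$ takes $V$ to consist of the sums $\sum_jf_j(x_{F_j})$. We let $D_+$ be the total number of cells in the $J$ marginal tables. On $[k]^m$, the space generated by all sets of size $r$ is denoted by $V_r(k,m)$, and the corresponding model by $\mathcal M_r(k,m)$. Bartlett's model is $\mathcal M_2(k,3)$.

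**Remark 1.** Allowing any subset $\mathcal P_0$ covers many hypotheses.

- (*Graphical models*) Distributions that factorize over an undirected graph lie in the model generated by its cliques. A Bayesian network lies in the model generated by the sets consisting of a node and its parents.
- (*Further constraints*) One may add inequality or equality constraints, or take a union over unknown graphs with cliques of size at most $r$.
- (*Offsets*) A base measure costs at most two dimensions. Adjoin to $V$ its logarithm on its support and the indicator of its zero set.

### 2.3 Testing by learning and its difficulty

A natural plan is to fit $\widehat q\in\mathcal P_0$ and then compare fresh data with $\widehat q$. Under the null, $H^2(p,\widehat q)$ is small once $n$ is somewhat larger than $D$. However, $\widehat q$ may underestimate $p$ by a large factor on a set of small mass. Repeated observations in that set can inflate a $\chi^2$-type statistic as much as a true alternative does. The test must therefore locate these cells. For a product-form model they can be read off from small marginal counts. The next section gives a rule that needs no such structure.

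## 3 Test statistics

In this section, $V$ is spanned by the coordinates of an integer-valued map $a$ on $\mathcal X$. This holds for hierarchical models, where $a$ lists the indicators of the marginal cells. General spaces are reduced to this case in Appendix B.1.

Put $T_n=\sum_{i=1}^na(X_i)$. Let $\kappa$ be any upper bound on the logarithm of the number of possible values of $T_{n+1}$. It also bounds this logarithm for $T_n$. For every $p\in\mathcal M_V$, the probability of a sequence depends only on its value of $T_n$. This is clear for $p=e^f$, and it passes to limits.

### 3.1 Add-one estimator

Among all sequences in $\mathcal X^{n+1}$ with sufficient statistic $t$, let $u_t(x)$ be the fraction that end in $x$. Define
$$U(x)=u_{T_n+a(x)}(x)>0 .$$
In words, we add one observation to cell $x$ and compute the conditional expected frequency of that cell given the new sufficient statistic. For the saturated model, $U(x)=(o_x+1)/(n+1)$, where $o_x$ is the observed count. For the CI model of two variables given a third,
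$$U(x,y,z)=\frac{(o_{x+z}+1)(o_{+yz}+1)}{(n+1)(o_{++z}+1)} .$$

**Proposition 1 (Upper envelope).** *For every $p\in\mathcal M_V$ and every $x\in\mathcal X$,*
$$\mathbb E\left[\frac{p(x)}{U(x)}\right]\le1\qquad\text{and}\qquad\mathbb E\big[p(\{y:U(y)>2p(y)\})\big]\le\frac{5.2\,\kappa}{n}.$$

The first inequality holds however small $p(x)$ is. It lets us detect underestimation by comparing $\widehat q$ with $U$. The second ensures that this comparison discards little mass.

### 3.2 Truncated U-statistic

Set $\tau=(\sqrt N+\kappa)/n$.

**Algorithm 1.** The input is three independent samples of size $n\ge2$ and a level $\alpha$.

1. From the first sample, compute a maximum likelihood estimator $\widehat q$ over $\mathcal P_0$. Break ties so that $\widehat q$ is a function of the sufficient statistic.
2. From the second sample, compute $U$. Set $S=\{x:U(x)\le4\widehat q(x)\}$.
3. From the third sample $X_1,\dots,X_n$, with empirical distribution $\widehat p$, compute
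$$W=\binom n2^{-1}\sum_{i<j}\sum_{x\in S}\frac{\{\mathbf 1(X_i=x)-\widehat q(x)\}\{\mathbf 1(X_j=x)-\widehat q(x)\}}{\widehat q(x)+\tau/N}.$$
4. Reject $H_0$ if $\Psi:=W+\widehat p(S^c)+\widehat q(S^c)$ exceeds $250\tau/\alpha$.

## 4 Theoretical results

### 4.1 Sample complexity of a general model

**Theorem 1 (Upper bound).** *Let $\mathcal P_0\subseteq\mathcal M_V$ and $0<\varepsilon\le1/2$.*

1. *In the setting of Section 3, Algorithm 1 has level $\alpha$ for every $n\ge2$. Its type II error is at most $\beta$ whenever $\inf_{q\in\mathcal P_0}H^2(p,q)\ge C\tau$.*
2. *For a hierarchical model with $J$ generators,*
$$n_H^\star(\mathcal P_0,\varepsilon)\le C\,\frac{\sqrt N+D_+\log(J/\varepsilon)}{\varepsilon^2}.$$
3. *For an arbitrary space $V$,*
$$n_H^\star(\mathcal P_0,\varepsilon)\le C\,\frac{\sqrt N+D\log(N/\varepsilon)}{\varepsilon^2}.$$

**Remark 2.**

- Algorithm 1 uses a fixed sample size and an explicit critical value. It does not need to know $\varepsilon$.
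- The constants do not depend on the design, the size of the parameters or the smallest cell probability. The fitted parameters may be infinite.

### 4.2 Optimality

From now on, $\varepsilon_0=1/2000$.

**Theorem 2 (Lower bounds).** *Let $0<\varepsilon\le\varepsilon_0$.*

1. *If $D\le N/1000$ and $\mathcal P_0\subseteq\mathcal M_V$ contains the uniform distribution, then $n^\star(\mathcal P_0,\varepsilon)\ge c\sqrt N/\varepsilon^2$.*
2. *For all $N\ge1000$ and $2\le D\le N$, there is a space $V$ of dimension at most $D$ with*
$$n^\star(\mathcal M_V,\varepsilon)\ge c\,\frac{\sqrt N+D/\log^3D}{\varepsilon^2}.$$

**Remark 3.**

- If $N\ge10^6$ and $D\log(N/\varepsilon)\le\sqrt N$, then every log-linear model satisfies $n^\star(\mathcal M_V,\varepsilon)\asymp\sqrt N/\varepsilon^2$.
- The term $D/\varepsilon^2$ may be unexpected, since a log-linear model is defined by equalities. It arises at the boundary. A nearly empty cell can force an inequality on the other cells, and testing many inequalities is almost as hard as estimation. The space $V$ in part 2 depends on $\varepsilon$. The next theorem shows the same effect in standard models.

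### 4.3 Models of all $r$-way interactions

**Theorem 3 (Hierarchical models).** *Fix $1\le r<m$ and $b>0$. Let $k$ be sufficiently large and let $k^{-b}\le\varepsilon\le\varepsilon_0$. The following hold with constants that may also depend on $m$ and $b$.*

1. *If $r\le m/2$ and $\mathcal P_0\subseteq\mathcal M_r(k,m)$ contains the uniform distribution, then*
$$c\,\frac{k^{m/2}}{\varepsilon^2}\le n^\star(\mathcal P_0,\varepsilon)\le C\,\frac{k^{m/2}+k^r\log(1/\varepsilon)}{\varepsilon^2}.$$
2. *If $r>m/2$, then*
$$\frac{k^re^{-C\sqrt{\log k}}}{\varepsilon^2}\le n^\star(\mathcal M_r(k,m),\varepsilon)\le C\,\frac{k^r\log(1/\varepsilon)}{\varepsilon^2}.$$

*In particular, $n^\star(\mathcal M_r(k,m),\varepsilon)=k^{\max(r,m/2)+o(1)}/\varepsilon^2$.*

**Remark 4.**

- Part 1 gives the exact order $k^{m/2}/\varepsilon^2$ for every undirected graphical model whose cliques contain fewer than half of the variables. For the four-cycle, it gives $k^2/\varepsilon^2$ up to a factor $\log(1/\varepsilon)$.
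- Up to relabeling, a $k\times k\times k$ table has four unsaturated hierarchical models that contain all main effects. Part 2 completes the list of their rates at a small fixed $\varepsilon$.

| Null hypothesis | Sample complexity | Source |
|---|---|---|
| Mutual independence | $k^{3/2}$ | Acharya et al. (2015) |
| $(X,Y)$ independent of $Z$ | $k^{5/3}$ | Diakonikolas and Kane (2016) |
| $X$ independent of $Y$ given $Z$ | $k^{7/4}$ | Canonne et al. (2018) |
| No three-way interaction | $k^{2+o(1)}$ | Theorem 3 |

- The last three models all have order $k^2$ parameters. For $\varepsilon\le k^{-1/4}$, the CI test of Canonne et al. (2018) needs only $O(k^{3/2}/\varepsilon^2)$ observations. Bartlett's model needs $k^{2+o(1)}/\varepsilon^2$ at every polynomially small $\varepsilon$.

## 5 Discussion

We have shown that the fit of any log-linear model can be tested at roughly the combined cost of estimating it and of testing a single distribution, and that this cost cannot be lowered in general.

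Our results concern sample size only. Evaluating $U$ requires an expectation under the exact conditional distribution studied by Diaconis and Sturmfels (1998), and we do not claim a polynomial-time algorithm for general models. The critical value is conservative, and we report no simulations. When $D$ exceeds $\sqrt N$, particular models can be easier than (1), as CI is. It remains open to find the exponent of every hierarchical model in that range and to close the gaps of lower order in Theorems 2 and 3. Models with hidden variables need a different idea, because they generally lack a small sufficient statistic.

## Appendix A: Lemmas

The lemmas below serve the lower bounds. For $\lambda\in[0,\infty)^{\mathcal X}$, let $d(\lambda)$ be the $L_1$ distance from $\lambda$ to $\mathcal C_V$. A prior on $\lambda$ induces a law for a table of counts that, given $\lambda$, are independent with distributions $\mathrm{Poisson}(\lambda(x))$.

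**Lemma 1 (Two priors).** *Let $\mathcal P_0\subseteq\mathcal M_V$ and $n_0\ge100$. Suppose that priors $\pi_0,\pi_1$ induce laws within total variation $1/4$, and that:*

- *with $\pi_0$-probability at least $3/4$, $\lambda$ is a nonnegative multiple of an element of $\mathcal P_0$;*
- *with $\pi_1$-probability at least $3/4$, $\|\lambda\|_1\ge n_0$ and $d(\lambda)\ge\varepsilon\|\lambda\|_1$.*

*Then $n^\star(\mathcal P_0,\varepsilon)>n_0/2$.*

**Lemma 2 (Random vectors are far from the model).** *Let $A\subseteq\mathcal X$ be nonempty with $\dim(V|_A)\le|A|/1000$, and let $\theta,\eta>0$. Suppose that the $\lambda(x)$, $x\in A$, are independent, and that each of the events $\lambda(x)\ge\theta+\eta$ and $\lambda(x)\le\theta-\eta$ has probability at least $1/4$. Then $d(\lambda)\ge\eta|A|/8$ with probability at least $7/8$.*

The next two lemmas are versions of standard moment-matching tools.

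**Lemma 3 (Matching moments).** *Let $L\ge1$ be an integer and let $y_0\in[-1,1)\setminus\{0\}$. There are random variables $\xi_0\in\{0\}\cup[1,9L^2]$ and $\xi_1\in\{y_0,0\}\cup[1,9L^2]$ with the same first $L$ moments such that*
$$\mathbb P(\xi_1=y_0)=\tfrac13,\qquad\mathbb E|\xi_1|\le|y_0|,\qquad\mathbb P(\xi_i\ge1)\le\tfrac23|y_0|\quad(i=0,1).$$

**Lemma 4 (Poisson mixtures).** *Let $Y_0,Y_1\ge0$ have the same first $L$ moments. If $|Y_i-\mu|\le R$ with $\mu>0$ and $R^2\le\mu L/20$, then the mixtures $\mathrm{Poisson}(Y_0)$ and $\mathrm{Poisson}(Y_1)$ are within total variation $2^{-L}$.*

We say that $V$ has *$M$ walls of size $h\ge3$ and slope $\Gamma$* if the following objects exist. There are disjoint sets $B_1,\dots,B_M$ of $h$ cells each, and a function $z$ on their union $B$ with $|z|\le2\Gamma$. Each $B_i$ contains distinct cells $x_i,x_i^*$ with $z(x_i)=\Gamma$ and $z(x_i^*)=1$. Moreover:

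- **(W1)** $\sum_{x\in B_i}z(x)f(x)=0$ for all $i$ and all $f\in V$;
- **(W2)** if $\lambda$ is positive on $B$, vanishes off $B$, and $\sum_{x\in B_i}z(x)\log\lambda(x)=0$ for all $i$, then $\lambda\in\mathcal C_V$.

**Lemma 5 (Walls).** *There is an absolute constant $M_0$ with the following property. If $V$ has $M\ge M_0$ walls of size $h$ and slope $\Gamma\ge M/\varepsilon^2$, and $\varepsilon\le1/(512h)$, then*
$$n^\star(\mathcal M_V,\varepsilon)\ge\frac{cM}{h\,\varepsilon^2\log^3M}.$$

The next lemma gives a quantitative instance of the large coefficients that occur in three-way tables (De Loera and Onn, 2006).

**Lemma 6 (A steep wall).** *For $r\ge2$ and $t\ge1$, the space $V_r(5t+2,r+1)$ has a wall of size $(5t+2)2^r$ and slope $2^t$.*

The last lemma uses a lattice version of the clique packing of Gowers and Janzer (2020).

**Lemma 7 (Packing).** *Fix $2\le r<m$, and suppose that $K=\lfloor k/\ell\rfloor$ is large enough in terms of $m$. Then $[k]^m$ contains $M$ disjoint copies of $[\ell]^{r+1}$, with $K^re^{-C_m\sqrt{\log K}}\le M\le K^r$, such that:*

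1. *every $f\in V_r(k,m)$ restricts on each copy to an element of $V_r(\ell,r+1)$;*
2. *a vector that vanishes off the copies and restricts on each copy to an element of $\mathcal C_{V_r(\ell,r+1)}$ belongs to $\mathcal C_{V_r(k,m)}$.*

## Appendix B: Proofs

### B.1 Proof of Theorem 1

#### B.1.1 Claim for Algorithm 1

Write $q=\widehat q$ and $w=q+\tau/N$, and omit the argument $x$ in sums. Put
$$\chi=\sum_S\frac{(p-q)^2}{w},\qquad\Lambda=\chi+p(S^c)+q(S^c).$$
Given the first two samples, $\Psi$ has mean $\Lambda$.

**Variance.** We condition on the first two samples. Hoeffding's decomposition gives $\mathrm{Var}(W)=4\zeta_1/n+2\zeta_2/\{n(n-1)\}$. Here $\zeta_1$ is the variance of the first projection of the kernel, and $\zeta_2$ is the second moment of its degenerate part. The degenerate part is the double centering of $\mathbf 1(y=y'\in S)/w(y)$. On $S$ we have $p/w\le1+|p-q|/w\le1+\sqrt{\chi N/\tau}$. Therefore
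$$\zeta_1\le\sum_S\frac{p(p-q)^2}{w^2}\le\chi\Big(1+\sqrt{\chi N/\tau}\Big),\qquad\zeta_2\le\sum_S\frac{p^2}{w^2}\le2N+\frac{2\chi N}{\tau}.$$
Since $1/n\le\sqrt N/n\le\tau$, it follows that $\mathrm{Var}(W)\le8\tau^2+12\chi\tau+4\chi^{3/2}\tau^{1/2}$. Also $\mathrm{Var}\{\widehat p(S^c)\}\le\Lambda\tau$. Hence, for every $p$,
$$\mathrm{Var}(\Psi)\le50\,\tau^{1/2}(\Lambda+\tau)^{3/2}.\tag{2}$$

**Type I error.** Let $p\in\mathcal P_0$. For a fixed distribution $q'$, apply Markov's inequality to the square root of the likelihood ratio. This shows that the likelihood of $q'$ is at least that of $p$ with probability at most $e^{-nH^2(p,q')/2}$. The estimator $q$ takes at most $e^\kappa$ values. Thus $\mathbb P\{H^2(p,q)>s\}\le e^{\kappa-ns/2}$, and
$$\mathbb EH^2(p,q)\le2(\kappa+1)/n\le2\tau .$$

On $S$ we have $q\ge U/4$, so
$$\frac{(p-q)^2}{w}\le2(\sqrt p-\sqrt q)^2\Big(1+\frac{4p}{U}\Big).$$
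Because $U$ is independent of $q$, Proposition 1 yields $\mathbb E\chi\le10\,\mathbb EH^2(p,q)$.

On $S^c$ there are two cases. If $U\le2p$, then $p>2q$, and so $p+q\le18(\sqrt p-\sqrt q)^2$. If $U>2p$, we use $p+q\le3p+2(\sqrt p-\sqrt q)^2$. Proposition 1 now gives
$$\mathbb E\Lambda\le28\,\mathbb EH^2(p,q)+15.6\,\kappa/n\le72\tau .$$
By (2) and Jensen's inequality,
$$\mathbb E|\Psi|\le72\tau+\sqrt{50}\cdot73^{3/4}\tau\le250\tau .$$
Markov's inequality shows that the level is at most $\alpha$.

**Type II error.** With $\rho=\tau/N$,
$$|\sqrt p-\sqrt q|\le|\sqrt{p+\rho}-\sqrt{q+\rho}|+\sqrt\rho\le\frac{|p-q|}{\sqrt w}+\sqrt\rho .$$
Use this on $S$, and use $(\sqrt p-\sqrt q)^2\le p+q$ on $S^c$. We obtain $H^2(p,q)\le2\Lambda+2\tau$. Since $q\in\mathcal P_0$, the assumption gives $\Lambda\ge(C/2-1)\tau$ for every value of the first two samples. For large $C$, the quantity $\Lambda/2$ exceeds the critical value. By (2) and Chebyshev's inequality, the conditional probability that $\Psi\le\Lambda/2$ is at most $600(\tau/\Lambda)^{1/2}\le\beta$.

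#### B.1.2 Claim for hierarchical models

The statistic $T_{n+1}$ is a vector of $D_+$ nonnegative integers with sum $J(n+1)$. We may therefore take
$$\kappa=D_+\log\{e(1+J(n+1)/D_+)\}.$$
For $n=\lceil C'\{\sqrt N+D_+\log(J/\varepsilon)\}/\varepsilon^2\rceil$ with $C'\ge2$, we get $\tau\lesssim\varepsilon^2(\log C')/C'$. The claim follows from part 1 when $C'$ is large.

#### B.1.3 Claim for arbitrary $V$

We round $V$ to an integer model, using one more sample of size
$$n=\lceil C'\{\sqrt N+D\log(N/\varepsilon)\}/\varepsilon^2\rceil .$$
Put $\delta=\min(\alpha,\beta)/4$.

**Choice of coordinates.** Let $v(x)\in\mathbb R^D$ list the values of a basis of $V$ at $x$. Among the sampled cells, choose a set $I$ whose vectors form a basis of the span of the sampled vectors and have maximal volume. Break ties by a fixed order on the subsets of $\mathcal X$. Such a basis is a barycentric spanner (Awerbuch and Kleinberg, 2008). Define
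$$S_0=\Big\{x:v(x)=\sum_{y\in I}\gamma_y(x)v(y)\ \text{ with all }|\gamma_y(x)|\le1\Big\}.$$
By Cramer's rule, $S_0$ contains every sampled cell.

For any $p$, we claim that $\mathbb E\,p(S_0^c)\le D/(n+1)$. Apply the same rule to $n+1$ observations. Deleting an observation changes $I$ only if it is the sole occurrence of a cell of $I$. At most $D$ observations have this property. If deleting the last observation does not change $I$, then that observation lies in the set $S_0$ built from the first $n$. The claim follows by exchangeability.

**The rounded model.** Merge $S_0^c$ into one cell $*$, and write $\bar p$ for the image of $p$. Set $\eta=\delta/(4n)$ and $Q=\lceil D\log(nN/\delta)/\eta\rceil$. Let $\widetilde{\mathcal M}$ be the model on $S_0\cup\{*\}$ with integer design
$$\tilde a(x)=\big(1,0,(\lfloor Q\gamma_y(x)\rfloor)_{y\in I}\big)\quad(x\in S_0),\qquad\tilde a(*)=(1,1,0).$$
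For this model we may take $\kappa\lesssim D\log(nN)$, so that $\tau\lesssim\varepsilon^2(\log C')/C'$. Let $\widetilde{\mathcal P}_0$ be the closed set of $\tilde q\in\widetilde{\mathcal M}$ such that $H(\tilde q,\bar q)\le2\eta$ for some $q\in\mathcal P_0$. Reject if this set is empty. Otherwise, run Algorithm 1 for $\widetilde{\mathcal P}_0$ at level $\alpha/2$ on $3n$ fresh merged observations.

**Type I error.** Let $p\in\mathcal P_0$. With probability at least $1-\delta$, every sampled cell has $p(y)\ge\delta/(nN)$. On this event,
$$\log p(x)=\sum_{y\in I}\gamma_y(x)\log p(y)\qquad(x\in S_0).$$
This holds for $p=e^f$, and it passes to limits because $p(y)>0$ on $I$. Replacing each $\gamma_y$ by $\lfloor Q\gamma_y\rfloor/Q$ changes the right side by at most $\eta$. Keep the mass at $*$ and renormalize. The result is some $\tilde p\in\widetilde{\mathcal M}$ within a factor $e^{\pm2\eta}$ of $\bar p$. Hence $H(\tilde p,\bar p)\le2\eta$ and $\tilde p\in\widetilde{\mathcal P}_0$. Samples of size $3n$ from $\bar p$ and $\tilde p$ are within total variation $2\eta\sqrt{3n}\le\delta$. The type I error is therefore at most $\alpha/2+2\delta\le\alpha$.

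**Type II error.** Suppose that $H(p,q)\ge\varepsilon$ for all $q\in\mathcal P_0$. With probability at least $1-\delta$, we have $\bar p(*)\le D/(\delta n)\le\varepsilon^2/12$. For $q\in\mathcal P_0$, the bound $\bar q(*)\le2\bar p(*)+2H^2(\bar p,\bar q)$ gives
$$\varepsilon^2\le H^2(\bar p,\bar q)+\bar p(*)+\bar q(*)\le3H^2(\bar p,\bar q)+3\bar p(*).$$
Thus $H(\bar p,\bar q)\ge\varepsilon/2$, and $\bar p$ is at Hellinger distance at least $\varepsilon/2-2\eta\ge\varepsilon/4$ from $\widetilde{\mathcal P}_0$. For large $C'$, part 1 bounds the type II error by $\beta/2+\delta\le\beta$. ∎

### B.2 Proof of Theorem 2

**Part 1.** Put $\eta=12\varepsilon\le1/4$ and $\mu=1/(2\eta^2\sqrt N)$. Under $\pi_0$, let $\lambda\equiv\mu$. Under $\pi_1$, let $\lambda(x)=\mu(1\pm\eta)$ with independent fair signs. The $\chi^2$ divergence between the induced laws is
$$\cosh(\mu\eta^2)^N-1\le e^{1/8}-1,$$
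so their total variation distance is below $1/4$. Under $\pi_1$, we have $100\le\mu N/2\le\|\lambda\|_1\le3\mu N/2$. By Lemma 2, $d(\lambda)\ge\mu\eta N/8\ge\varepsilon\|\lambda\|_1$ with probability at least $7/8$. Lemma 1 with $n_0=\mu N/2$ proves the claim.

**Part 2.** Put $D'=\min(D,\lfloor N/1000\rfloor)$ and $M=\lfloor(D'-1)/2\rfloor$. If $M<M_0$, then $D$ is bounded, and part 1 for the space of constants suffices.

Otherwise, choose $M$ disjoint triples of cells. On each triple let $z=(\Gamma,1,-\Gamma-1)$, where $\Gamma=\lceil M/\varepsilon^2\rceil$. Let $V$ consist of the functions that satisfy (W1) and are constant on the remaining cells. Then $V$ contains the constants and has dimension $2M+1\le D'$. Sending the value on the remaining cells to $-\infty$ verifies (W2). Since $M\asymp D$, Lemma 5 and part 1 give the claim. ∎

### B.3 Proof of Theorem 3

Constants in this proof may depend on $m$ and $b$. We have $D\le D_+=\binom mrk^r$. Hence the upper bounds follow from Theorem 1(2), and the lower bound in part 1 follows from Theorem 2(1). It remains to prove the lower bound in part 2, where necessarily $r\ge2$.

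#### B.3.1 The case $\varepsilon\le1/\log^2k$

Take $t=\lceil\log_2(k^r/\varepsilon^2)\rceil=O(\log k)$ and $\ell=5t+2$. Place the wall of Lemma 6 in each copy from Lemma 7. The two conclusions of Lemma 7 give (W1) and (W2). Thus $V_r(k,m)$ has $M\ge k^re^{-C\sqrt{\log k}}$ walls of size $h=O(\log k)$ and slope $2^t\ge M/\varepsilon^2$. For large $k$ we have $\varepsilon\le1/(512h)$, and Lemma 5 applies.

#### B.3.2 The case $\varepsilon>1/\log^2k$

Here $\varepsilon^{-2}\le\log^4k$. By monotonicity in $\varepsilon$, it suffices to show that
$$n^\star(\mathcal M_r(k,m),1/128)\ge k^re^{-C\sqrt{\log k}} .$$

**A set on which sparse vectors belong to the model.** For $\Delta\ge3$ and $g\ge2$, there is a $\Delta$-regular graph with girth greater than $g$ and at most $4\Delta^g$ vertices (Erdős and Sachs, 1963). Take $\Delta=4000$ and $g=\lceil(r+1)\sqrt{\log k}\rceil$. Let $G$ be the bipartite double cover of such a graph. It is $\Delta$-regular, has girth greater than $g$, and has $\ell_0=e^{O(\sqrt{\log k})}$ vertices on each side. With $s=2000r$ and $\ell=\max(\ell_0,s)$, define
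$$A_0=\{(i,j,u):ij\text{ is an edge of }G,\ u\in[s]^{r-1}\}\subseteq[\ell]^{r+1}.$$
This set has two properties.

First, $V_r(\ell,r+1)$ restricted to $A_0$ has dimension at most $|A_0|/1000$. Indeed, the functions that omit a given coordinate of $u$ span $|A_0|/s$ dimensions. Those that omit $i$, and those that omit $j$, each span $|A_0|/4000$ dimensions.

Second, every nonnegative vector supported on at most $g$ cells of $A_0$ belongs to $\mathcal C_{V_r(\ell,r+1)}$. The edges in its support form a forest $G'$. On a forest, every function of the edge $ij$ is a function of $i$ plus a function of $j$. Hence every function on $G'\times[s]^{r-1}$ has the form $f_1(i,u)+f_2(j,u)$, and both terms involve $r$ coordinates. To send all other cells to zero, subtract large multiples of $\mathbf 1(ij\notin G')$ and of the indicators $\mathbf 1(u_e>s)$, $e\in[r-1]$. Zeros inside $G'\times[s]^{r-1}$ are obtained by taking limits.

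**The priors.** Let $A$ be the union of the images of $A_0$ in the $M\ge k^re^{-C\sqrt{\log k}}$ copies from Lemma 7. Then $\dim(V_r(k,m)|_A)\le|A|/1000$. Apply Lemma 3 with
$$y_0=e^{-\sqrt{\log k}}/|A_0|,\qquad L=\lceil\log_2(4|A|)\rceil .$$
Under $\pi_i$, let the $\lambda(x)$, $x\in A$, be independent copies of $\xi_i/(180L)$, and let $\lambda=0$ off $A$. These values lie in $[0,L/20]$. By Lemma 4 with $\mu=R=L/20$, the induced laws are within total variation $|A|2^{-L}\le1/4$.

Under $\pi_0$, a given copy has more than $g$ nonzero cells with probability at most $(|A_0|y_0)^g\le k^{-r-1}$. Since $M\le k^r$, the second property and Lemma 7 show that $\lambda\in\mathcal C_{V_r(k,m)}$ with probability at least $1-1/k$.

Under $\pi_1$, put $\theta=y_0/(360L)$. Each $\lambda(x)$ equals $2\theta$ with probability $1/3$, equals $0$ with probability at least $1/3$, and has mean at most $2\theta$. By Lemma 2 with $\eta=\theta$ and Markov's inequality, with probability at least $3/4$,
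$$\frac{\theta|A|}{8}\le d(\lambda)\le\|\lambda\|_1\le16\,\theta|A| .$$
Lemma 1 applies with separation $1/128$ and $n_0=\theta|A|/8\asymp Me^{-\sqrt{\log k}}/L$. This proves the claim. ∎

### B.4 Proof of Proposition 1

Let $X_{n+1}\sim p$ be independent of the sample. Given $T_{n+1}=t$, all sequences with statistic $t$ are equally likely. Hence $\mathbb P(X_{n+1}=x\mid T_{n+1}=t)=u_t(x)$.

Fix $x$ with $p(x)>0$; the other cells contribute nothing. The law of $T_n+a(x)$ is the conditional law of $T_{n+1}$ given $X_{n+1}=x$. By Bayes' rule, it assigns mass $\mathbb P(T_{n+1}=t)u_t(x)/p(x)$ to $t$. Therefore
$$\mathbb E\left[\frac{p(x)}{U(x)}\right]=\sum_{t:\,u_t(x)>0}\mathbb P(T_{n+1}=t)\le1 .$$

Next, write $\mathrm I$ for mutual information. Then
$$\mathbb E\sum_xp(x)\log\frac{U(x)}{p(x)}=\mathbb E\log\frac{u_{T_{n+1}}(X_{n+1})}{p(X_{n+1})}=\mathrm I(X_{n+1};T_{n+1}).$$
The observations are independent and play symmetric roles, so
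$$(n+1)\,\mathrm I(X_{n+1};T_{n+1})\le\mathrm I(X_1,\dots,X_{n+1};T_{n+1})\le\kappa .$$
The function $\psi(y)=1/y-1+\log y$ is nonnegative. The preceding displays give
$$\mathbb E\sum_xp(x)\,\psi\big(U(x)/p(x)\big)\le\kappa/n .$$
The second claim follows because $\psi(y)\ge\log2-1/2>1/5.2$ for $y\ge2$. ∎

### B.5 Proof of Lemma 1

Suppose that a valid test uses $n\le n_0/2$ observations. Given the Poisson table, accept if its total is below $n$. Otherwise, apply the test to $n$ of the observations, chosen at random and put in random order. These are i.i.d. from $\lambda/\|\lambda\|_1$.

Under $\pi_0$, the error is at most $0.1+0.25$. On the good event under $\pi_1$, the normalized vector is at distance at least $\varepsilon$ from $\mathcal P_0$, because $\mathcal C_V$ is a cone. By Chebyshev's inequality, the total is then below $n$ with probability at most $4/n_0\le0.04$. The error under $\pi_1$ is thus at most $0.1+0.04+0.25$. The two errors sum to less than $3/4$, which contradicts $\mathrm{TV}\le1/4$. ∎

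### B.6 Proof of Lemma 2

The sets $\{x\in A:e^{f(x)}>\theta\}$, $f\in V$, are positivity sets of a linear space of dimension at most $|A|/1000$. Their VC dimension is at most this dimension. By Sauer's lemma, there are at most $(1000e)^{|A|/1000}\le e^{0.008|A|}$ of them.

Fix one such set. Call $x\in A$ *misplaced* if it is in the set and $\lambda(x)\le\theta-\eta$, or if it is outside the set and $\lambda(x)\ge\theta+\eta$. By Hoeffding's inequality, fewer than $|A|/8$ cells are misplaced with probability at most $e^{-|A|/32}$. Since $|A|\ge1000$, the union bound over all sets is below $1/8$. Each misplaced cell contributes at least $\eta$ to $\|\lambda-e^f\|_1$. The resulting bound extends to the closure $\mathcal C_V$. ∎

### B.7 Proof of Lemma 3

Map the $L+1$ extremal points of the Chebyshev polynomial of degree $L$ affinely to $[1,1+8L^2]$. Let $\nu$ be the signed measure on these nodes whose weights are the Lagrange basis polynomials evaluated at $y_0$. Then $\int P\,d\nu=P(y_0)$ for every polynomial $P$ of degree at most $L$.

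The weights alternate in sign. Their absolute sum is therefore the absolute value of the rescaled Chebyshev polynomial at $y_0$. This is at most
$$\cosh\{L\operatorname{arccosh}(1+1/(2L^2))\}\le\cosh1<2 .$$

The signed measure $|y_0|(\nu-\delta_{y_0})(dy)/(3y)$ integrates $y,\dots,y^L$ to zero, and its total absolute mass is at most one. Complete its positive and negative parts to probability measures by adding atoms at zero. Let $\xi_1$ follow the one that charges $y_0$, and let $\xi_0$ follow the other. The stated bounds follow because $\nu$ is supported on $[1,9L^2]$ and has absolute mass at most $2$. ∎

### B.8 Proof of Lemma 4

Let $P_y$ be the Poisson mass function with mean $y$. Then
$$\sum_j\frac{P_y(j)P_{y'}(j)}{P_\mu(j)}=\exp\{(y-\mu)(y'-\mu)/\mu\}.$$
By the Cauchy–Schwarz inequality and the exponential series,
$$4\,\mathrm{TV}^2\le\sum_{j>L}\frac{\{\mathbb E(Y_0-\mu)^j-\mathbb E(Y_1-\mu)^j\}^2}{j!\,\mu^j}\le4\sum_{j>L}\frac{(L/20)^j}{j!}\le4\sum_{j>L}\Big(\frac e{20}\Big)^j\le4\cdot4^{-L}.\qquad∎$$

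### B.9 Proof of Lemma 5

Put
$$\eta=256h\varepsilon\le\tfrac12,\qquad L=\lceil\log_2(8M)\rceil,\qquad\mu=\frac{10^{-4}}{\eta^2L^3}.$$
Take $\xi_0,\xi_1$ from Lemma 3 with $y_0=-1$. Both priors vanish off $B$ and are independent across walls. In $B_i$, set $\lambda=\mu$ except at $x_i$ and $x_i^*$. Under $\pi_j$, draw a copy $\xi$ of $\xi_j$ and set
$$Y=1+\eta(2\xi+1),\qquad\lambda(x_i)=\mu Y,\qquad\lambda(x_i^*)=\begin{cases}\mu Y^{-\Gamma}&\text{if }j=0,\\0&\text{if }j=1.\end{cases}$$
By (W1) for the constant function, $z$ sums to zero on each $B_i$. Hence (W2) shows that $\lambda\in\mathcal C_V$ under $\pi_0$.

**The induced laws are close.** Under $\pi_0$, we have $Y\ge1+\eta$ and $\Gamma\ge M/\eta^2$. Therefore
$$\lambda(x_i^*)\le\mu e^{-\eta\Gamma/2}\le4\mu\eta^2/M^2 .$$
Replacing all these values by zero changes the induced law by at most $1/8$ in total variation. Also $|\mu Y-\mu|\le19\mu\eta L^2$, so Lemma 4 applies to each cell $x_i$. The total distance is at most $1/8+M2^{-L}\le1/4$.

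**The alternative is far from the model.** Under $\pi_1$, consider a wall with $\xi=-1$, so that $Y=1-\eta$. We claim that $\sum_{B_i}|e^f-\lambda|\ge\mu\eta/4$ for every $f\in V$.

Suppose not. Put $\tilde f=f-\log\mu\in V$ and $\Delta=|e^{\tilde f}-\lambda/\mu|$, so that $\sum_{B_i}\Delta<\eta/4$. Then $\tilde f(x_i^*)<0$ and $\tilde f(x_i)\le-\eta+\Delta(x_i)$. On the other cells of $B_i$, we have $|\tilde f|\le2\Delta$. It follows that
$$\sum_{B_i}z\tilde f<\Gamma\Big(-\eta+4\sum_{B_i}\Delta\Big)<0,$$
which contradicts (W1).

For large $M_0$, at least $M/4$ walls have $\xi=-1$ with probability at least $7/8$. In that case $d(\lambda)\ge M\mu\eta/16$. Since $\mathbb E\|\lambda\|_1\le2Mh\mu$, we also have $\|\lambda\|_1\le16Mh\mu$ with probability at least $7/8$. On both events,
$$d(\lambda)\ge\frac{\eta}{256h}\|\lambda\|_1=\varepsilon\|\lambda\|_1 .$$
Finally, $\|\lambda\|_1\ge Mh\mu/3$, which exceeds $100$ for large $M_0$. Apply Lemma 1 with $n_0=Mh\mu/3$. ∎

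### B.10 Proof of Lemma 6

Consider matrices $\Theta$ with rows labeled $\circ,0,\dots,t$ and columns labeled $\circ,0,\dots,t,0',\dots,(t-1)'$. A *rectangle contrast* is a linear form $\Theta_{ij}-\Theta_{i\tilde j}-\Theta_{\tilde ij}+\Theta_{\tilde i\tilde j}$ with $i\ne\tilde i$ and $j\ne\tilde j$. These forms are unchanged when row and column effects are added to $\Theta$. We may thus assume that row $\circ$ and column $\circ$ vanish.

Each of the following $5t+2$ forms is then a rectangle contrast. Start with $\Theta_{00}$, and give it weight $2^t$. For $i=0,\dots,t-1$, continue with the five forms
$$\begin{gathered}\Theta_{i,i+1}-\Theta_{ii},\qquad\Theta_{i+1,i}-\Theta_{ii},\qquad\Theta_{i+1,i'}-\Theta_{i+1,i},\qquad-\Theta_{i,i'},\\\Theta_{i+1,i+1}-\Theta_{i+1,i'}-\Theta_{i,i+1}+\Theta_{i,i'},\end{gathered}$$
each with weight $2^{t-1-i}$. End with $-\Theta_{tt}$, with weight $1$.

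The five forms of stage $i$ sum to $\Theta_{i+1,i+1}-2\Theta_{ii}$. Hence the weighted sum of all the forms is zero. Every form except the last contains an entry that has not appeared before, so this is the only linear relation up to scaling. Denote the forms by $\omega_s(\Theta)$, $s\in[5t+2]$.

Write a cell of $[5t+2]^{r+1}$ as $(i,j,u,s)$, where $u$ has $r-2$ coordinates. *Slice $s$* consists of the $2^r$ cells for which $(i,j)$ is a corner of rectangle $s$ and $u\in\{1,2\}^{r-2}$. Give such a cell the sign of its corner multiplied by $\prod_e(-1)^{u_e-1}$. Let $B$ be the union of the slices. Let $z$ be the sign of a cell times the weight of its slice. Then $|z|\le2^t$, and $z$ takes the values $2^t$ and $1$.

**Proof of (W1).** Write $f\in V_r(5t+2,r+1)$ as a sum of terms that each omit one coordinate. A term that omits one of the first $r$ coordinates has signed sum zero on every slice. The term that omits $s$ has signed sum $\omega_s(\Theta)$ on slice $s$, where $\Theta$ is its signed sum over $u$. The linear relation gives $\sum_Bzf=0$.

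**Proof of (W2).** Let $f$ be a function on $B$ with $\sum_Bzf=0$. Since the relation is unique, there is a $\Theta$ such that the signed sum of $f$ on slice $s$ equals $\omega_s(\Theta)$ for all $s$. Subtract $\Theta_{ij}\mathbf 1\{u=(1,\dots,1)\}$ from $f$. The remainder has signed sum zero on each slice.

On a $2\times\dots\times2$ array, a function with signed sum zero is a sum of functions that each omit a coordinate. The remainder is therefore a sum of functions of $s$ and $r-1$ other coordinates. Thus $f$ extends to an element of $V_r(5t+2,r+1)$.

Finally, $B$ is defined by conditions on $(i,s)$, on $(j,s)$ and on the single coordinates of $u$. The indicators of their violations belong to $V_r(5t+2,r+1)$, because $r\ge2$. Subtracting large multiples of them sends $e^f$ to zero off $B$. ∎

### B.11 Proof of Lemma 7

We first construct $\mathcal F\subseteq[K]^m$ with $|\mathcal F|\ge K^re^{-C_m\sqrt{\log K}}$ and the following two properties.

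- **(P1)** A member of $\mathcal F$ is determined by any $r$ of its coordinates.
- **(P2)** If, on every set of $r$ coordinates, $w\in[K]^m$ agrees with some member of $\mathcal F$, then $w\in\mathcal F$.

Put $t=\lceil\sqrt{\log K}\rceil$ and $\sigma=\lfloor K^{1/t}/(rm^{r-1})\rfloor$. For $v_0,\dots,v_{r-1}\in[\sigma]^t$, define
$$w_j=\sum_{i=0}^{r-1}j^iv_i,\qquad j\in[m].$$
These vectors lie in a set of size at most $K$, which we identify with a subset of $[K]$. The Gram matrix of $v_0,\dots,v_{r-1}$ takes at most $(t\sigma^2)^{r^2}$ values. Let $\mathcal F$ consist of the tuples $(w_1,\dots,w_m)$ that arise from its most frequent value. By polynomial interpolation, (P1) holds and
$$|\mathcal F|\ge\sigma^{rt}(t\sigma^2)^{-r^2}\ge K^re^{-C_m\sqrt{\log K}} .$$

All members of $\mathcal F$ share the same Gram matrix $\Sigma=(\langle w_j,w_{j'}\rangle)_{j,j'}$. Let $w$ satisfy the hypothesis of (P2). Since $r\ge2$, its Gram matrix is also $\Sigma$. Suppose that $\phi\in\mathbb R^m$ is orthogonal to $(P(1),\dots,P(m))$ for all polynomials $P$ of degree below $r$. Evaluating at a member of $\mathcal F$ gives $\phi^\top\Sigma\phi=0$, and so $\sum_j\phi_jw_j=0$. Hence $w$ is the evaluation of a vector polynomial of degree below $r$. It agrees with a member of $\mathcal F$ on $r$ coordinates, so it equals that member. This proves (P2).

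Now identify $[K]\times[\ell]$ with a subset of $[k]$. The *block* of $w\in\mathcal F$ consists of the cells $((w_j,y_j))_{j\le m}$ with $y\in[\ell]^m$. Its *copy* of $[\ell]^{r+1}$ is the part where $y_j=1$ for all $j>r+1$. The first conclusion is immediate, and (P1) gives $M=|\mathcal F|\le K^r$.

For the second conclusion, we may assume by closedness that the vector equals $e^{f_w}$ on copy $w$, with $f_w\in V_r(\ell,r+1)$. For $s>0$, write
$$f_w(y_1,\dots,y_{r+1})-s\sum_{j>r+1}\mathbf 1(y_j\ne1)=\sum_{|F|=r}f_{w,F}(y_F).$$
Define $f_F$ on $[k]^F$ as follows. If the argument is $((w_j,y_j))_{j\in F}$ for some $w\in\mathcal F$, its value is $f_{w,F}(y_F)$. This $w$ is unique by (P1). Otherwise, its value is $-s'$.

The sum $\sum_Ff_F$ belongs to $V_r(k,m)$ and equals the displayed function on each block. By (P2), at every cell outside the blocks at least one summand equals $-s'$. Exponentiating and letting first $s'\to\infty$ and then $s\to\infty$ yields the required vector. ∎
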